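\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\K}{\mathcal{K}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\mex}{\mathrm{mex}}

\title{A localized Erd\H{o}s--S\'os theorem\\ for cliques in graphs and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A localized Tur\'an inequality weights each edge or clique according to the largest member of a nested family $F_1\subseteq F_2\subseteq\cdots$ found at it, and bounds the total weight. Among families of trees, such inequalities were known for paths and for stars. We prove a sharp one for every nested family of trees, and of tight trees in uniform hypergraphs, for cliques of every size, and we determine all cases of equality. It contains the Erd\H{o}s--S\'os and Kalai conjectures, both proved in 2026, together with the path and star inequalities of Kirsch and Nir for cliques. As a consequence we determine $\ex(n,K_t^{(q)},T)$ and $\mex(m,K_t^{(q)},T)$ asymptotically for every tight tree $T$. We also extend the heavy path theorem of Frieze, McDiarmid, and Reed to hypergraphs.
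\end{abstract}

\section{Introduction}

A basic question of extremal graph theory is how many edges force a given tree to appear. Erd\H{o}s and Gallai~\cite{EG} answered it for paths, and Erd\H{o}s and S\'os conjectured that the same bound holds for all trees. Their conjecture was proved in 2026 by the AI model GPT-6 Astra; see~\cite{Fred,RS,Wood} for expositions.

\begin{thm*}[Erd\H{o}s--S\'os theorem]
Let $T$ be a tree with $k$ edges. A $T$-free graph on $n$ vertices has at most $(k-1)n/2$ edges.
\end{thm*}

The same method settled Kalai's conjecture, the analogue for tight trees in hypergraphs~\cite{MV}. The extremal examples were found by Riordan and Scott~\cite{RS} for graphs and by Frederickson~\cite{Fred} for hypergraphs.

One may count other subgraphs in place of edges. The generalized Tur\'an number $\ex(n,H,F)$ of Alon and Shikhelman~\cite{AS} is the most copies of $H$ that an $F$-free graph on $n$ vertices can have, and $\mex(m,H,F)$ is the corresponding maximum for $m$ edges. Cliques in graphs without a long path were counted by Luo~\cite{Luo} and by Chakraborti and Chen~\cite{CC}. Gerbner, Methuku, and Palmer~\cite{GMP} showed that the Erd\H{o}s--S\'os bound implies $\ex(n,K_t,T)\le\frac nk\binom kt$.

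These results assume that a tree is absent from the whole graph. The localized approach of Brada\v{c}~\cite{Bra} and of Malec and Tompkins~\cite{MT} makes no such assumption. It gives each edge a weight that reflects the largest structure found at that edge, and proves an inequality valid in every graph. Kirsch and Nir carried this approach over to cliques.

\begin{thm*}[Kirsch and Nir~\cite{KN}]
Let $t\ge2$. For a $t$-clique $K$ of an $n$-vertex graph, let $\beta(K)$ be the greatest length of a path through all vertices of $K$, and let $\theta(K)$ be the greatest degree of a vertex of $K$. Then
\[
\sum_K\frac1{\binom{\beta(K)}{t-1}}\le\frac nt
\qquad\text{and}\qquad
\sum_K\frac1{\binom{\theta(K)}{t-1}}\le\frac nt .
\]
\end{thm*}

They also proved versions for graphs with $m$ edges, and a star inequality for hypergraphs. Further localized results on paths, stars, and cycles appear in~\cite{AC,LN}. Although the two inequalities above have the same form, their proofs are unrelated: one studies the ends of a longest path, and the other counts inside neighborhoods. We show that both are instances of a theorem about all trees.

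\begin{thm}\label{thm:graphs}
Let $T_1\subset T_2\subset\cdots$ be trees, where $T_k$ has $k$ edges, and let $x_k$ be the vertex of $T_k$ at which the new leaf of $T_{k+1}$ is attached. For a clique $K$ of a graph $G$, let $\tau_G(K)$ be the largest $k$ such that some embedding of $T_k$ in $G$ maps $x_k$ into $K$. If $G$ has $n$ vertices and $m$ edges, then, summing over the $t$-cliques of $G$,
\[
\sum_K\frac1{\binom{\tau_G(K)}{t-1}}\le\frac nt\quad(t\ge2),
\qquad\qquad
\sum_K\frac1{\binom{\tau_G(K)-1}{t-2}}\le\frac m{\binom t2}\quad(t\ge3).
\]
For $t\ge3$, equality holds exactly when every component of $G$ is a complete graph on at least $t$ vertices, except that isolated vertices are allowed in the second inequality.
\end{thm}

For stars $\tau_G=\theta$, and for paths grown from one end $\tau_G\le\beta$. If $G$ is $T_k$-free then $\tau_G\le k-1$, so the case $t=2$ contains the Erd\H{o}s--S\'os theorem. Theorem~\ref{thm:graphs} is a special case of our main result, Theorem~\ref{thm:main}, which holds in every uniformity and compares $t$-cliques with $u$-cliques for any $u<t$.

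The Erd\H{o}s--S\'os theorem, applied separately to the edges with $\tau_G\le j$ for each $j$, gives the case $t=2$ only up to a logarithmic factor, because each vertex is charged once for every $j$. We avoid this loss in three steps. First we run the permutation count behind the Erd\H{o}s--S\'os theorem along the whole sequence of trees, and record the vertex at which each step fails. The counting method is Astra's~\cite{MV,RS}, and a greedy scan of a permutation like ours is also used in~\cite{Count}. Next we replace the trees by tight trees of higher uniformity, so that the count applies to cliques. Finally we use Hall's theorem, in the manner of Hakimi's orientation theorem~\cite{Hak}, to pass the weight of each clique to its own subcliques.

We do not determine $\ex(n,K_t,T)$ exactly when $k$ does not divide $n$. That problem, and two possible strengthenings of our theorem, are stated in Section~\ref{sec:open}.

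Section~\ref{sec:prelim} fixes notation and collects two facts about tight trees. We prove the main theorem in Section~\ref{sec:trees}. In Section~\ref{sec:conseq} we compare its size function with that of~\cite{KN} and derive non-localized results. Section~\ref{sec:paths} treats arbitrary edge weights for tight paths.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Throughout, $q\ge2$, and a \emph{$q$-graph} is a $q$-uniform hypergraph. A \emph{face} of a $q$-graph $G$ is a $(q-1)$-set contained in an edge, and $\partial G$ is the set of faces. For a face $f$ we write
\[
N_G(f)=\{v\notin f: f\cup\{v\}\in E(G)\},\qquad d_G(f)=|N_G(f)|.
\]
An \emph{$s$-clique} is an $s$-set of vertices all of whose $q$-subsets are edges, so every $(q-1)$-set is a clique. We denote the set of $s$-cliques by $\K^s(G)$. A family of $s$-cliques will also be regarded as an $s$-graph on $V(G)$. The complete $q$-graph on $t$ vertices is $K_t^{(q)}$. An \emph{embedding} is an injective map on vertices that sends edges to edges.

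The \emph{tight components} of $G$ are the classes of the equivalence relation on edges generated by sharing a face. Each face belongs to exactly one tight component, and so does each clique with at least $q$ vertices. A tight component is \emph{complete} if it consists of all $q$-subsets of some set. When $q=2$, faces are non-isolated vertices and tight components are the components that have an edge.

\subsection{Tight trees}

A \emph{construction} of a $q$-graph $T$ from a $(q-1)$-set $g_1$ is a sequence $(g_1,z_1),\dots,(g_k,z_k)$ with the following properties: the edges of $T$ are the sets $e_i=g_i\cup\{z_i\}$; the vertex $z_i$ lies outside $g_1\cup\{z_1,\dots,z_{i-1}\}$; and for $i\ge2$ the set $g_i$ is a $(q-1)$-subset of an earlier edge. A $q$-graph without isolated vertices that has a construction is a \emph{tight tree}. A tight tree with $k$ edges has $k+q-1$ vertices, and every copy of it lies in a single tight component. For $q=2$ these are ordinary trees.

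A construction can be restarted at any face without changing where the later edges are attached.

\begin{lem}\label{lem:reroot}
Let $(g_i,z_i)_{i\le k}$ be a construction of $T$, and let $f\in\partial T$. Then $T$ has a construction $(g_i',z_i')_{i\le k}$ from $g_1'=f$ in which $g_2',\dots,g_k'$ is a rearrangement of $g_2,\dots,g_k$.
\end{lem}

\begin{proof}
We use induction on $k$, the case $k=1$ being clear. Let $T^-$ be formed by the first $k-1$ edges. If $f\in\partial T^-$, construct $T^-$ from $f$ and append $(g_k,z_k)$. Otherwise $f\subset e_k$. Begin with $(f,z)$, where $\{z\}=e_k\setminus f$, and continue with a construction of $T^-$ from $g_k$. This is valid because $V(T^-)\cap e_k=g_k$. In both cases the induction hypothesis gives the required rearrangement.
\end{proof}

\begin{lem}\label{lem:greedy}
Let $H\subseteq G$ be $q$-graphs with $d_H(f)\ge j\ge1$ for every $f\in\partial H$. Let $T$ be a tight tree and let $g\in\partial T$.
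\begin{enumerate}
\item[(i)] If $T$ has $j$ edges, then for every $f\in\partial H$ some embedding of $T$ in $H$ maps $g$ to $f$.
\item[(ii)] If $T$ has $j+1$ edges and $d_G(f)>j$ for some $f\in\partial H$, then some embedding of $T$ in $G$ maps $g$ to a face of $H$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a construction $(g_i,z_i)$ of $T$ from $g$. For (i), map $g$ to $f$ and embed $z_1,\dots,z_j$ in turn. When we reach $z_i$, the image of $g_i$ is a face of $H$, and only $i-1<j$ used vertices lie outside it. So an unused neighbor is available.

For (ii), the first $j$ edges form a tight tree $T^-$ having both $g$ and $g_{j+1}$ as faces. By (i), embed $T^-$ in $H$ with $g_{j+1}$ mapped to $f$. Only $j$ used vertices lie outside $f$, so $z_{j+1}$ can be mapped to an unused vertex of $N_G(f)$.
\end{proof}

\begin{defn}
A \emph{tree sequence} is an infinite sequence of $q$-graphs $T_1\subset T_2\subset\cdots$ in which $T_1$ is a single edge and $T_{k+1}$ is obtained from $T_k$ by adding an edge $f_k\cup\{y_k\}$, where $f_k\in\partial T_k$ and $y_k$ is a new vertex. We call $f_k$ the \emph{bud} of $T_k$.
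\end{defn}

Every tight tree with $k$ edges is the $k$th term of some tree sequence.

\section{Weighting by Maximum Tree Size}\label{sec:trees}

Fix a tree sequence. We measure a set of vertices by the largest tree whose bud can be placed in it.

\begin{defn}
For a $q$-graph $G$ and $S\subseteq V(G)$, define
\[
\tau_G(S)=\max\{k:\varphi(f_k)\subseteq S\text{ for some embedding $\varphi$ of $T_k$ in $G$}\},
\]
with $\tau_G(S)=0$ if there is no such embedding.
\end{defn}

Clearly $\tau_G(S)\le\tau_G(S')$ when $S\subseteq S'$. Moreover, if $K$ is an $s$-clique with $s\ge q$, then every bijection from $V(T_{s-q+1})$ to $K$ is an embedding. Hence
\begin{equation}\label{eq:lower}
\tau_G(S)\ge s-q+1\quad\text{whenever $S\subseteq K$ and $|S|\ge q-1$.}
\end{equation}

\begin{thm}\label{thm:main}
Let $t>u\ge q-1$, and let $G$ be a $q$-graph. For each $K\in\K^t(G)$, define
\[
w_G(K)=\frac1{\binom{\tau_G(K)+q-u-1}{t-u}} .
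\]
Then $w_G(K)$ is well-defined and decreasing in $\tau_G(K)$, and
\[
\sum_{K\in\K^t(G)}w_G(K)\le\frac{|\K^u(G)|}{\binom tu}.
\]
Equality holds if and only if every $u$-clique is contained in a $t$-clique and every tight component $C$ containing a $t$-clique satisfies the following condition:
\begin{itemize}
\item if $t>q$, then $C$ is complete;
\item if $t=q$, then for some $j$, the component $C$ is $T_{j+1}$-free and $d_G(f)=j$ for all $f\in\partial C$.
\end{itemize}
\end{thm}

Theorem~\ref{thm:graphs} is the case $q=2$, $u\in\{1,2\}$. For $t=q=2$, the characterization in~\cite{RS} shows that the components in the last condition are the complete graphs, together with the $j$-regular graphs when $T_{j+1}$ is a star.

If all buds coincide, then $\tau_G(f)=d_G(f)$ for each face $f$. In that case $u=q-1$ gives the hypergraph inequality of~\cite{KN} for degrees of $(q-1)$-sets, along with its extremal hypergraphs, which were left open there. Taking $u=q$ gives the same case of their conjectured version for hypergraphs with $m$ edges.

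\subsection{Faces}

We begin with an unweighted statement. For paths in graphs it is a theorem of Balister, Bollob\'as, Riordan, and Schelp~\cite{BBRS}.

\begin{thm}\label{thm:faces}
For every tree sequence and every $q$-graph $G$,
\[
q\,|E(G)|\le\sum_{f\in\partial G}\tau_G(f).
\]
\end{thm}

\begin{proof}
We may assume that $G$ has $n\ge q$ vertices. A \emph{$k$-state} is a tuple
\[
(\varphi;L_1,\dots,L_{k-1};X,Y)
\]
such that
\begin{itemize}
\item $\varphi$ is an embedding of $T_k$ in $G$;
\item $L_1,\dots,L_{k-1},X,Y$ are ordered lists, possibly empty, which together contain each vertex outside the image of $\varphi$ exactly once, and no other vertices;
\item for each $i<k$, the list $L_i$ contains no vertex of $N_G(\varphi(f_i))$.
\end{itemize}
The state is \emph{terminal} if $X$ contains no vertex of $N_G(\varphi(f_k))$. There are $q!\,|E(G)|\,(n-q+1)!$ states with $k=1$, since $n-q$ vertices can be arranged in two lists in $(n-q+1)!$ ways.

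\medskip
\noindent\textbf{Claim 1.} The non-terminal $k$-states are in bijection with the $(k+1)$-states.
\medskip

Given a non-terminal $k$-state, let $v$ be the first entry of $X$ in $N_G(\varphi(f_k))$, and write $X$ as the concatenation $L_k,v,X'$. Setting $\varphi(y_k)=v$ produces the $(k+1)$-state $(\varphi;L_1,\dots,L_k;X',Y)$. The inverse map restricts $\varphi$ to $T_k$ and concatenates $L_k$, $\varphi(y_k)$, and $X'$. This proves the claim.

There are no $k$-states with $k>n$. So, if $a_k$ is the number of terminal $k$-states, Claim~1 gives
\begin{equation}\label{eq:telescope}
q!\,|E(G)|\,(n-q+1)!=\sum_{k\ge1}a_k.
\end{equation}

\noindent\textbf{Claim 2.} $a_k\le(q-1)!\,(n-q+1)!\,|\{f\in\partial G:\tau_G(f)\ge k\}|$.
\medskip

The tree $T_k$ is obtained from one edge by attaching edges at $f_1,\dots,f_{k-1}$. By Lemma~\ref{lem:reroot} we can fix a construction $(g_i,z_i)_{i\le k}$ of $T_k$ from $f_k$ and a permutation $\sigma$ of $\{1,\dots,k\}$ with $g_i=f_{\sigma(i)}$ for all $i$. Given a terminal $k$-state, put $L_k=X$. The \emph{code} of the state consists of the restriction of $\varphi$ to $f_k$ and the ordering
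\[
L_{\sigma(1)},\ \varphi(z_1),\ L_{\sigma(2)},\ \varphi(z_2),\ \dots,\ L_{\sigma(k)},\ \varphi(z_k),\ Y
\]
of $V(G)\setminus\varphi(f_k)$.

The code determines the state. Indeed, suppose that $\varphi(z_1),\dots,\varphi(z_{i-1})$ have been recovered, so that $\varphi(g_i)$ is known. The list $L_{\sigma(i)}$ avoids $N_G(\varphi(g_i))$, whereas $\varphi(z_i)$ belongs to it. Thus $\varphi(z_i)$ is the first entry in $N_G(\varphi(g_i))$ after $\varphi(z_{i-1})$, or the first such entry of all if $i=1$. This recovers $\varphi$, and the lists are the gaps between these entries.

The set $\varphi(f_k)$ is a face $f$ with $\tau_G(f)\ge k$, and each such face accounts for at most $(q-1)!\,(n-q+1)!$ codes. This proves the claim.

Substituting Claim~2 into \eqref{eq:telescope} and dividing by $(q-1)!\,(n-q+1)!$ proves the theorem.
\end{proof}

\subsection{Cliques}

To apply Theorem~\ref{thm:faces} to $s$-cliques, where $s\ge q$, we define an $s$-uniform tree sequence $T_1',T_2',\dots$, called a \emph{lift} of the given one. It will have three properties:
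\begin{itemize}
\item $V(T_j')=V(T_{j+s-q})$;
\item every edge of $T_{j+s-q}$ is contained in an edge of $T_j'$;
\item the bud $f_j'$ of $T_j'$ contains $f_{j+s-q}$.
\end{itemize}
Let $T_1'$ be the single edge $V(T_{1+s-q})$. Given $T_j'$, the set $f_{j+s-q}$ lies in one of its edges. Choose an $(s-1)$-subset $f_j'$ of that edge containing $f_{j+s-q}$, and add the edge $f_j'\cup\{y_{j+s-q}\}$ to form $T_{j+1}'$. All three properties hold by induction. We write $\tau'$ for the size function of the lift.

\begin{lem}\label{lem:lift}
Let $s\ge q$ and $F\subseteq\K^s(G)$. Then $\tau_F'(Q)\le\tau_G(Q)+q-s$ for every $Q\in\partial F$, and
\[
s\,|F|\le\sum_{Q\in\partial F}\tau_F'(Q)\le\sum_{Q\in\partial F}\bigl(\tau_G(Q)+q-s\bigr).
\]
\end{lem}

\begin{proof}
An embedding of $T_j'$ in $F$ that maps $f_j'$ to $Q$ is an embedding of $T_{j+s-q}$ in $G$ that maps $f_{j+s-q}$ into $Q$. This gives the first assertion. The second follows from Theorem~\ref{thm:faces} applied to the $s$-graph $F$.
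\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:main}]
By \eqref{eq:lower} we have $\tau_G(K)+q-u-1\ge t-u$, so $w_G(K)$ is well-defined and decreasing in $\tau_G(K)$. Put $h_u\equiv1$, and for $u<s\le t$ and $x\ge s-q+1$ put
\[
h_s(x)=\prod_{i=u+1}^s\frac1{x+q-i}.
\]
For $s>u$ this function is positive and strictly decreasing, and $(x+q-s)h_s(x)=h_{s-1}(x)$.

Fix $s$ with $u<s\le t$. Give each $K\in\K^s(G)$ exactly $s$ \emph{tokens}, each of value $h_s(\tau_G(K))$. Give each $Q\in\partial\K^s(G)$ exactly $\tau_G(Q)+q-s$ \emph{slots}; this number is positive by \eqref{eq:lower}. A token of $K$ may be placed in a slot of $Q$ if $Q\subset K$.

Consider any set of tokens, and let $F$ be the family of cliques that own them. There are at most $s|F|$ tokens in the set, and by Lemma~\ref{lem:lift} at least $s|F|$ slots are available to them. By Hall's theorem, all tokens can therefore be placed in distinct slots.

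If a token of $K$ lies in a slot of $Q$, then $\tau_G(K)\ge\tau_G(Q)$, so its value is at most $h_s(\tau_G(Q))$. The slots of $Q$ thus hold total value at most $h_{s-1}(\tau_G(Q))$, and
\begin{equation}\label{eq:step}
s\sum_{K\in\K^s(G)}h_s(\tau_G(K))
\le\sum_{Q\in\partial\K^s(G)}h_{s-1}(\tau_G(Q))
\le\sum_{Q\in\K^{s-1}(G)}h_{s-1}(\tau_G(Q)).
\end{equation}
Applying \eqref{eq:step} for $s=t,t-1,\dots,u+1$ gives
\[
\frac{t!}{u!}\sum_{K\in\K^t(G)}h_t(\tau_G(K))\le|\K^u(G)|.
\]
Since $h_t(\tau_G(K))=w_G(K)/(t-u)!$, this is the required inequality.
\end{proof}

For later use, note that the first inequality of \eqref{eq:step} with $s=q$ and $u=q-1$ reads
\begin{equation}\label{eq:shadow}
\sum_{e\in E(G)}\frac1{\tau_G(e)}\le\frac{|\partial G|}q.
\end{equation}

\subsection{The cases of equality}

\begin{proof}[Proof of the equality statement in Theorem~\ref{thm:main}]
Call a tight component \emph{good} if it satisfies the condition in the theorem.

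Suppose first that every $u$-clique lies in a $t$-clique and that every tight component containing a $t$-clique is good. As $u\ge q-1$, each $u$-clique belongs to exactly one such component $C$, so it suffices to check equality on $C$. Any embedding of $T_k$ whose bud is mapped to a face of $C$ lies in $C$.

If $t>q$ and $C$ is complete on $b$ vertices, then each of its $t$-cliques has $\tau_G=b-q+1$. Their total weight is
\[
\binom bt\Big/\binom{b-u}{t-u}=\binom bu\Big/\binom tu.
\]
If $t=q$, then every face of $C$, and hence every edge of $C$, has $\tau_G=j$ by Lemma~\ref{lem:greedy}(i). The $j|\partial C|/q$ edges have total weight $|\partial C|/q$. So equality holds in both cases.

Conversely, suppose that equality holds. Then both inequalities in \eqref{eq:step} are equalities for every $s$. The second shows that every $u$-clique extends, one vertex at a time, to a $t$-clique. The first, for $s=t$, shows that
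\begin{equation}\label{eq:full}
\text{every slot of every $Q\in\partial\K^t(G)$ holds a token of some $K$ with $\tau_G(K)=\tau_G(Q)$.}
\end{equation}
Call a $t$-clique \emph{bad} if its tight component is not good, and suppose that bad cliques exist. Let $j$ be the least value of $\tau_G$ on a bad clique, let $F$ be the family of bad cliques with $\tau_G=j$, and put $j'=j+q-t$.

\medskip
\noindent\textbf{Claim 1.} $d_F(Q)=j'$ for every $Q\in\partial F$.
\medskip

Let $Q\in\partial F$, so that $\tau_G(Q)\le j$. Since $|Q|\ge q-1$, all $t$-cliques containing $Q$ lie in the same tight component, and so all are bad. By \eqref{eq:full} and the minimality of $j$, we have $\tau_G(Q)=j$, and all $j'$ slots of $Q$ hold tokens of members of $F$. Hence
\[
t\,|F|\ge j'\,|\partial F|.
\]
Lemma~\ref{lem:lift} now forces $\tau_F'(Q)=j'$ for every $Q\in\partial F$. In particular, $F$ is $T_{j'+1}'$-free.

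For each $Q\in\partial F$, take an embedding of $T_{j'}'$ in $F$ with its bud at $Q$. It cannot be extended, so $N_F(Q)$ lies among the $j'$ vertices of its image outside $Q$. Thus $d_F(Q)\le j'$. As these degrees sum to $t|F|\ge j'|\partial F|$, the claim follows.

\medskip
Let $H$ be the $q$-graph of all $q$-subsets of members of $F$. Every face of $H$ lies in some $Q\in\partial F$, and so has $\tau_G\le j$.

\medskip
\noindent\textbf{Claim 2.} If $f\in\partial H$ and $f\subseteq Q\in\partial F$, then
\[
N_G(f)=N_H(f)=(Q\setminus f)\cup N_F(Q),
\]
and this set has $j$ elements.
\medskip

The last set is contained in $N_H(f)$, and by Claim~1 it has $(t-q)+j'=j$ elements. So every face of $H$ has degree at least $j$ in $H$. If one of them had degree more than $j$ in $G$, then Lemma~\ref{lem:greedy}(ii), applied to $T_{j+1}$ and its bud, would give a face of $H$ with $\tau_G\ge j+1$. This is impossible, which proves the claim.

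By Claim~2, $H$ is a union of tight components of $G$. Let $C$ be one of them. All its faces have degree $j$, and $C$ is $T_{j+1}$-free because its faces have $\tau_G\le j$. If $t=q$, this says that $C$ is good.

If $t>q$, then every edge $e$ of $C$ lies in some $Q\in\partial F$. By Claim~2, the set $f\cup N_G(f)$ equals $Q\cup N_F(Q)$ for every face $f\subset e$. It follows that $f\cup N_G(f)$ is one and the same set $B$ for all $f\in\partial C$. Thus replacing a vertex of a face of $C$ by any vertex of $B$ outside that face gives another face of $C$. Every $(q-1)$-subset of $B$ is therefore a face of $C$, and $C$ is complete on $B$. Again $C$ is good.

In either case we have a contradiction, since $C$ contains a member of $F$.
\end{proof}

\section{Consequences}\label{sec:conseq}

\subsection{Trees that cover the clique}

For paths, Kirsch and Nir measure a clique by the largest copy that contains all of its vertices. For a general tree sequence, the corresponding size function is
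\[
\beta_G(K)=\max\{k:K\subseteq V(S)\text{ for some }S\subseteq G\text{ with }S\cong T_k\}.
\]

\begin{cor}\label{cor:cover}
The inequality of Theorem~\ref{thm:main} holds with $\beta_G$ in place of $\tau_G$ in each of the following cases:
\begin{enumerate}
\item[(i)] $f_{k+1}\subset f_k\cup\{y_k\}$ for every $k$, and $t,u$ are arbitrary;
\item[(ii)] $u=t-1$, and the tree sequence is arbitrary.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), take an embedding of $T_{\tau_G(K)}$ with its bud in $K$. If some vertex of $K$ is unused, make it the next vertex of the tree. The new edge lies in $K$, and so does the new bud, which contradicts the maximality of $\tau_G(K)$. Hence the embedding covers $K$, and $\beta_G(K)\ge\tau_G(K)$.

For (ii), let $F=\K^t(G)$ and use a $t$-uniform lift. Let $K\in F$ and $j=\tau_F'(K)$, and embed $T_j'$ in $F$ with its bud in $K$. The remaining vertex of $K$ is either already used or extends the embedding to $T_{j+1}'$. In both cases $K$ is covered by a copy of $T_k$ with $k\ge j+t-q$. So $\beta_G(K)+q-t\ge\tau_F'(K)$, and \eqref{eq:shadow} applied to $F$ gives
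\[
\sum_{K\in\K^t(G)}\frac1{\beta_G(K)+q-t}\le\frac{|\partial F|}t\le\frac{|\K^{t-1}(G)|}t.\qedhere
\]
\end{proof}

In graphs, every caterpillar occurs in a sequence of type (i). For paths, (i) gives both path inequalities of~\cite{KN}. Inequalities of type (ii) were proved for paths and stars by Li and Ning~\cite{LN}, who for paths require in addition that the vertices of the clique be consecutive. For edges and triangles, (ii) says that every nested sequence of trees and every graph with $n$ vertices and $m$ edges satisfy
\[
\sum_{e\in E(G)}\frac1{\beta_G(e)}\le\frac n2
\qquad\text{and}\qquad
\sum_{K\in\K^3(G)}\frac1{\beta_G(K)-1}\le\frac m3.
\]

\subsection{Forbidding a tree}

A global bound on the size function turns Theorem~\ref{thm:main} into a non-localized result.

\begin{cor}\label{cor:global}
Let $T$ be a $q$-uniform tight tree on $r+1$ vertices, and let $q-1\le u<t\le r$. Every $T$-free $q$-graph $G$ satisfies
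\[
|\K^t(G)|\le\frac{\binom rt}{\binom ru}\,|\K^u(G)|.
\]
For $t>q$, equality holds if and only if every $u$-clique lies in a complete tight component on $r$ vertices. Moreover,
\[
\ex(n,K_t^{(q)},T)=(1-o(1))\frac{\binom rt}{\binom r{q-1}}\binom n{q-1},
\qquad
\mex(m,K_t^{(q)},T)=(1-o(1))\frac{\binom rt}{\binom rq}\,m,
\]
for $q\le t\le r$ and $q<t\le r$, respectively.
\end{cor}

\begin{proof}
Choose a tree sequence with $T_{r-q+2}=T$. Then $\tau_G\le r-q+1$, so every $t$-clique has weight at least $1/\binom{r-u}{t-u}$. Theorem~\ref{thm:main} gives
\[
|\K^t(G)|\le\frac{\binom{r-u}{t-u}}{\binom tu}\,|\K^u(G)|=\frac{\binom rt}{\binom ru}\,|\K^u(G)|.
\]
Equality requires equality in Theorem~\ref{thm:main} and $\tau_G(K)=r-q+1$ for every $t$-clique $K$. For $t>q$ this is the stated condition.

The cases $u=q-1$ and $u=q$ give the two asymptotic upper bounds. By R\"odl's theorem~\cite{Rodl}, an $n$-set has $(1-o(1))\binom n{q-1}/\binom r{q-1}$ subsets of size $r$, any two of which share at most $q-2$ elements. Make each of them a clique. These cliques are the tight components, so the resulting $q$-graph is $T$-free, and it gives the first lower bound. For the second, take $\lfloor m/\binom rq\rfloor$ disjoint copies of $K_r^{(q)}$ and make the remaining edges isolated.
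\end{proof}

The case $t=q$ is Kalai's conjecture, and the case $q=2$, $u=1$ is the bound of~\cite{GMP} mentioned in the introduction. The inequality in Corollary~\ref{cor:global} can also be obtained by applying the shadow form of Kalai's conjecture to lifts of $T$. When $T$ is a sunflower, forbidding $T$ bounds the degrees of $(q-1)$-sets, a problem studied by Kirsch and Radcliffe~\cite{KR}.

\section{Weighting by Maximum Tight Path Length}\label{sec:paths}

A \emph{tight path} with $k$ edges has distinct vertices $p_1,\dots,p_{k+q-1}$ and edges $\{p_i,\dots,p_{i+q-1}\}$ for $1\le i\le k$. For these trees, the proof of Theorem~\ref{thm:faces} accommodates arbitrary weights. The case $q=2$ of the next result is the theorem of Frieze, McDiarmid, and Reed~\cite{FMR}.

\begin{thm}\label{thm:heavy}
Let $G$ be a $q$-graph with at least one edge, and let $w$ assign non-negative weights to its edges, with total $w(G)$. Then $G$ has a tight path of weight at least $q\,w(G)/|\partial G|$.
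\end{thm}

\begin{proof}
Let $T_k$ be the tight path on $p_1,\dots,p_{k+q-1}$, with bud $f_k=\{p_{k+1},\dots,p_{k+q-1}\}$. Use the states from the proof of Theorem~\ref{thm:faces}, and give each state the weight of the image of $\{p_1,\dots,p_q\}$. The bijection in Claim~1 of that proof preserves this weight. Hence the terminal states have total weight $q!\,(n-q+1)!\,w(G)$, where $n=|V(G)|$.

Encode the terminal $k$-states using the construction $g_i=f_{k+1-i}$, $z_i=p_{k+1-i}$. Record the restriction of $\varphi$ to the bud as the tuple
\[
(v_1,\dots,v_{q-1})=\bigl(\varphi(p_{k+q-1}),\dots,\varphi(p_{k+1})\bigr).
\]
The decoding rule is then the same for every $k$: scan the ordering, and append an entry to the sequence $v_1,v_2,\dots$ whenever it forms an edge with the last $q-1$ terms. Scanning the whole ordering produces a tight path $P$ that depends only on the code.

For each $k$, at most one terminal $k$-state has a given code, and the weight of that state is the weight of the $k$th edge of $P$. So the terminal states with this code have total weight at most that of $P$. There are at most $(q-1)!\,(n-q+1)!\,|\partial G|$ codes, and the theorem follows by averaging.
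\end{proof}

As Li and Ning~\cite{LN} observed for graphs, a theorem of this kind has a localized form. The following corollary extends the path inequality of Malec and Tompkins~\cite{MT} to every uniformity.

\begin{cor}
For an edge $e$ of a $q$-graph $G$, let $\ell_G(e)$ be the greatest number of edges in a tight path that has $e$ as an edge. Then
\[
\sum_{e\in E(G)}\frac1{\ell_G(e)}\le\frac{|\partial G|}q.
\]
\end{cor}

\begin{proof}
With $w(e)=1/\ell_G(e)$, every tight path has weight at most $1$. Apply Theorem~\ref{thm:heavy}.
\end{proof}

\section{Open Problems}\label{sec:conclusion}\label{sec:open}

Corollary~\ref{cor:cover} does not cover every combination of tree sequence and clique sizes. The first case it misses concerns triangles in graphs of fixed order.

\begin{question}
Does the inequality of Theorem~\ref{thm:main} hold with $\beta_G$ in place of $\tau_G$ for every tree sequence and all $t>u\ge q-1$?
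\end{question}

The proof of Theorem~\ref{thm:heavy} relies on a decoding rule that does not depend on $k$, and a general tree sequence has no such rule. We nevertheless expect the following weighted form of the Erd\H{o}s--S\'os theorem. It holds for paths by~\cite{FMR} and for stars by averaging, and it would allow $\beta_G(e)$ to be replaced by the size of the largest $T_k$ having $e$ as an edge.

\begin{conj}
Let $T_1\subset T_2\subset\cdots$ be trees, where $T_k$ has $k$ edges. Every $n$-vertex graph $G$ with at least one edge and non-negative edge weights contains a copy of some $T_k$ of weight at least $2w(G)/n$.
\end{conj}

Finally, for a tree $T$ with $k$ edges, Corollary~\ref{cor:global} is exact only when $k$ divides $n$. Alon and Shikhelman~\cite{AS} and Gerbner and Palmer~\cite{GP} conjectured that
\[
\ex(n,K_t,T)=a\binom kt+\binom bt
\]
for $t\ge3$ and $n=ak+b$ with $0\le b<k$. Zhao and Peng~\cite{ZP} proved this for large $k$ and $t\ge C\log k$, where $C$ is an absolute constant. Our argument does not take account of the remainder $b$, and it does not settle this conjecture.

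\end{document}
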